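# Variational Principles of Lagrangian Averaging at Arbitrary Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrangian averaged Euler–Poincaré (LAEP) theorem assumes that an ensemble of flow maps factorizes into a fluctuation and an invertible mean. The classical mean and its volume-preserving version can both lose this property in finite time, even for two steady Euler flows. We remove the assumption. A smooth factorization exists for all ensembles if and only if the universal cover of the diffeomorphism group is contractible and has no nontrivial compact subgroup. This holds for periodic boxes and channels in two and three dimensions. It fails for the sphere and the spherical shell.

In a periodic box the mean can be chosen to equal the polar factor of the classical mean until the latter is about to fold. Its mean square displacement stays within a factor $1+\varepsilon$ of the least possible value at all times. The factor cannot be reduced to $1$.

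---

**Introduction.** A theory of waves and mean flows must say what the mean flow is. The generalized Lagrangian mean (GLM) theory of Andrews and McIntyre [1] does so by averaging the position of each particle. The flow map is then written as $g=\Xi\,\tilde g$, with mean $\tilde g$ and fluctuation $\Xi$. Holm's LAEP theorem [2] shows that, given such a factorization into diffeomorphisms, the averaged motion inherits the Euler–Poincaré (EP) variational structure [3].

The factorization is a hypothesis of that theorem. It can fail, because an average of invertible maps need not be invertible. Soward and Roberts [4] and Gilbert and Vanneste [5,6] have since given volume-preserving and coordinate-free definitions of the mean. Gilbert and Vanneste point out that these definitions are only local, and they expect every theory to be confined to a finite range of amplitudes [5, §4].

Most recently, Minz, Baker and Vanneste [7] developed a proposal from [5]. They take the volume-preserving map nearest in $L^2$ to the GLM mean, which is Brenier's polar factor [8]. This definition is not perturbative, but we show that it too can cease to give a diffeomorphism. Integrating a prescribed smooth mean velocity always gives a diffeomorphism, but that map may drift away from the ensemble [7].

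Here we determine exactly when the restriction on amplitude can be removed.

> **Global LAEP Theorem.** *Lagrangian averaging, with its variational principle, extends to all ensembles and all times precisely when the covering group of fluid configurations is contractible and has no nontrivial compact subgroup.*

For incompressible flow we also prove that the mean can be kept almost as close to the ensemble, in mean square, as any volume-preserving diffeomorphism can be.

For a given factorization, the averaged equation and its circulation theorem are known [1,2,5]. The new results are the existence criterion, the smooth global construction and the nearly optimal bound. Topological obstructions to averaging go back to Aumann and Eckmann [9], and contractibility plays a similar role for finite complexes in social choice theory [10].

**Outline of the paper.** We define means and recall the small-amplitude construction. We then state and prove the global theorem and check its condition on standard domains. Next we construct the nearly optimal mean for incompressible fluids and show that the bound is sharp. We end with what remains open.

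**Ensembles and means.** Let $M$ be a compact connected oriented Riemannian manifold of dimension $d\ge2$, possibly with smooth boundary. Consider its groups of diffeomorphisms and of volume-preserving diffeomorphisms, in the $C^\infty$ topology. Let $\mathcal D$ and $\mathcal S$ be the universal covers of their identity components. In a periodic box, passing to the cover just means using unwrapped particle positions. We write $G$ for either group, $e$ for the identity, and $fg$ for composition.

We use two standard facts.

- $\mathcal D$ is a separable metrizable Fréchet Lie group with smooth partitions of unity [11]. Such a manifold is contractible if all its homotopy groups vanish [12].
- Moser's construction [13] assigns smoothly to each volume form $\varrho$ of total volume $|M|$ an element $\psi_\varrho\in\mathcal D$ that pushes $\varrho$ to the Riemannian form $\mathrm{vol}$, with $\psi_{\rm vol}=e$.

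By the second fact, $\mathcal D$ is the product of $\mathcal S$ and a convex set. The map $P(f)=\psi_{f_*\mathrm{vol}}\,f$ is a smooth retraction onto $\mathcal S$, and
$$P(fh)=P(f)h\qquad(h\in\mathcal S).\tag{1}$$

An **ensemble** is a compactly supported probability measure $\mu$ on $G$. An overbar denotes expectation, $[g]$ is the point mass at $g$, and $\mu h$ is the image of $\mu$ under $g\mapsto gh$. A sequence of ensembles converges if it converges weakly and its supports lie in one compact set.

A **smooth family** consists of the laws of a continuous map $g(s,\omega)\in G$. Here $s$ is a finite-dimensional parameter and $\omega$ ranges over a compact metric probability space of full support. All derivatives in $s$ and in the particle label are required to be jointly continuous. This includes phase averages, and also running time averages with a nonnegative compactly supported kernel. A function of ensembles is **smooth** if it is continuous and is $C^\infty$ along every smooth family.

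A **mean** is a map $m$ from ensembles to $G$ such that
$$m([g])=g,\qquad m(\mu h)=m(\mu)h.\tag{2}$$
The second condition says that the mean does not depend on how particles are labeled. It gives the projection property $m(\mu\,m(\mu)^{-1})=e$. It also ensures that varying $\tilde g$ at fixed $\Xi$, as is done in [2], really varies the mean. We call $\mu$ **centered** if $m(\mu)=e$.

**The small-amplitude mean.** Embed $M$ in some $\mathbb R^n$ and let $\Pi$ be the nearest-point projection onto $M$. If $M$ has a boundary, embed it in $\{x_n\ge0\}$ with $M\cap\{x_n\le1\}=\partial M\times[0,1]$.

Fix a small closed neighborhood $N$ of $e$ in $\mathcal D$. Call a nonzero finite measure $\nu$ of compact support **narrow** if $g\,g'^{-1}\in N$ for all $g,g'$ in its support. For such a measure put
$$\beta(\nu)=\Pi\circ\frac{\int g\,d\nu(g)}{\int d\nu}.$$
The map $\beta(\nu)g'^{-1}$ is $C^1$ close to the identity and preserves $\partial M$. Hence $\beta(\nu)$ is a diffeomorphism, and we take its lift near $g'$. It depends smoothly on the members of $\nu$ and on their weights, and it satisfies (2).

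**Global Lagrangian averaged Euler–Poincaré theorem.** We make the usual assumptions of EP theory [3].

- The advected quantities $a$ are smooth tensor fields or densities. For a motion $g(t,\omega)$ we set $u=\dot g g^{-1}$ and $a=g_*a_0$, with $a_0$ independent of $\omega$.
- The reduced Lagrangian $\ell(u,a)$ is smooth. Its variational derivatives are smooth fields that depend smoothly on $(u,a)$.
- The averaged action is $A=\int_{t_1}^{t_2}\overline{\ell(u,a)}\,dt$, and variations vanish at $t_1$ and $t_2$.

No factorization is assumed.

**Global LAEP Theorem.** *The following are equivalent, and they hold for $\mathcal D$ if and only if they hold for $\mathcal S$.*

**i.** *$G$ is contractible and has no compact subgroup other than $\{e\}$.*

**ii.** *There is a continuous mean on $G$.*

**iii.** *There is a smooth mean on $G$.*

*Suppose they hold, and fix a smooth mean. Every smooth family of motions $g(t,\omega)$, whatever its amplitude and duration, then has these properties.*

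**(A)** *There is a unique factorization $g(t,\omega)=\Xi(t,\omega)\tilde g(t)$ in $G$ with $\Xi$ centered at each time. Both factors are smooth.*

**(B)** *The action is stationary under variations of $\tilde g$ at fixed $\Xi$ if and only if the LAEP equation holds:*
$$(\partial_t+£_{\tilde u})\,\overline{\Xi^*\frac{\delta\ell}{\delta u}}=\overline{\Xi^*\frac{\delta\ell}{\delta a}}\diamond\tilde a,\qquad \tilde u=\dot{\tilde g}\tilde g^{-1},\quad\tilde a=\tilde g_*a_0.\tag{3}$$

**(C)** *The action is stationary under independent variations of $\tilde g$ and of the centered $\Xi$ if and only if every member satisfies the EP equation*
$$\mathcal E\equiv(\partial_t+£_u)\frac{\delta\ell}{\delta u}-\frac{\delta\ell}{\delta a}\diamond a=0.\tag{4}$$

**Notation.** Here $£$ is the Lie derivative and $\Xi^*$ is pull-back. The diamond is defined by $\langle b\diamond a,\eta\rangle=-\langle b,£_\eta a\rangle$, where the brackets integrate dual fields over $M$. For $G=\mathcal S$, equations (3) and (4) are understood modulo pressure gradients.

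**Proof of the Global LAEP Theorem.** The groups $\mathcal D$ and $\mathcal S$ have the same homotopy type. A compact subgroup of $\mathcal D$ preserves a volume form, so it is conjugate to a subgroup of $\mathcal S$. Thus **i** is the same condition for both groups. Clearly **iii** implies **ii**.

*Step 1: **ii** implies **i**.* Let $\mu$ be Haar measure on a compact subgroup $K$. For $k\in K$ we have $m(\mu)=m(\mu k)=m(\mu)k$, so $k=e$.

Now let $f:S^j\to G$ be continuous, with $j\ge1$. Let $\gamma_{z,r}$ be the uniform probability measure on the spherical cap with center $z$ and radius $r\in[0,\pi]$. The map
$$(z,r)\mapsto m(f_*\gamma_{z,r})$$
is a homotopy from $f$ to a constant. All homotopy groups of $G$ therefore vanish, and $G$ is contractible.

Steps 2–4 assume **i** and construct a smooth mean.

*Step 2: interpolation.* Choose a continuous $H:\mathcal D\times\mathbb R\to\mathcal D$ with $H(g,t)=e$ for $t\le\frac13$ and $H(g,t)=g$ for $t\ge\frac23$. Choose a neighborhood $N_1$ of $e$ with $N_1N_1^{-1}\subset N$.

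Cover $\mathcal D\times\mathbb R$ by $\{t<\frac13\}$, $\{t>\frac23\}$, and small open subsets of $\{\frac14<t<\frac34\}$. On each set there is a smooth map $H_\alpha$ with $H_\alpha H^{-1}\in N_1$: take $e$, $g$, and a constant, respectively. For a subordinate smooth partition of unity $p_\alpha$, the measure $\sum p_\alpha[H_\alpha]$ is narrow. Define
$$\hat H=\beta\Big(\sum_\alpha p_\alpha[H_\alpha]\Big),\qquad\lambda(f,g,t)=\hat H(gf^{-1},t)\,f.$$
Then $\lambda$ is smooth, and
$$\lambda(f,g,t)=\begin{cases}f,&t\le\frac14,\\ g,&t\ge\frac34,\end{cases}\qquad\lambda(fh,gh,t)=\lambda(f,g,t)h.\tag{5}$$
Where $t<\frac14$ or $t>\frac34$, we use $\lambda$ even if its irrelevant argument is undefined.

*Step 3: conditional averages.* We shall select narrow sub-ensembles without referring to labels. We first claim that each ensemble $\nu$ has a neighborhood $U$, in the weak topology, such that
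$$\nu'\in U\ \text{ and }\ \nu'h\in U\quad\Longrightarrow\quad h\in N.\tag{6}$$

Suppose not. Then there are $h_n\notin N$ and ensembles $\nu_n$ such that $\nu_n$ and $\nu_nh_n$ both tend weakly to $\nu$. Let $K=\operatorname{supp}\nu$. For large $n$, both measures give mass greater than $\frac12$ to a neighborhood of $K$ whose radius tends to zero. Hence there are $f_n$ such that both $f_n$ and $f_nh_n$ approach $K$.

Along a subsequence, $h_n$ converges to some $h$, and $\nu h=\nu$. The stabilizer of $\nu$ is a closed subgroup contained in the compact set $K^{-1}K$, so it is trivial. Thus $h_n\to e$, a contradiction. This proves (6).

By partitions of unity, bounded continuous functions on $\mathcal D$ are uniform limits of smooth ones. We can therefore choose a function
$$\chi(\nu')=b\Big(\int\phi_1\,d\nu',\dots,\int\phi_k\,d\nu'\Big)\in[0,1],$$
with $b$ and the $\phi_i$ bounded and smooth, that is positive at $\nu$ and vanishes outside $U$. The weak topology is separable and metrizable. So countably many such functions $\chi_1,\chi_2,\dots$ have no common zero. Put
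$$d\mu_j(g)=\chi_j(\mu g^{-1})\,d\mu(g),\qquad\rho_j(\mu)=2^{-j}\int d\mu_j.$$

If $g$ and $g'$ both have positive weight, apply (6) with $\nu'=\mu g^{-1}$ and $h=g\,g'^{-1}$. This shows that $\mu_j$ is narrow whenever $\rho_j(\mu)>0$. There we define $s_j(\mu)=\beta(\mu_j)$.

The weights are unchanged under $(\mu,g)\mapsto(\mu h,gh)$. Hence
$$\rho_j(\mu h)=\rho_j(\mu),\qquad s_j(\mu h)=s_j(\mu)h.$$
Along a convergent sequence of ensembles, the weights converge uniformly on compact sets. Along a smooth family, we may differentiate under the integrals. Thus $\rho_j$ and $s_j$ are smooth.

Finally, take any $g\in\operatorname{supp}\mu$. Some $\chi_j(\mu g^{-1})$ is positive, and then $\rho_j(\mu)>0$. So the $\rho_j$ have no common zero.

*Step 4: gluing.* We follow the usual construction of a section of a bundle with contractible fiber [14]. Put $m_1=s_1$. Where $\rho_1+\dots+\rho_j>0$, put
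$$m_j=\lambda\Big(m_{j-1},\,s_j,\,\frac{\rho_j}{\rho_1+\dots+\rho_j}\Big).$$
By (5), this is well defined and smooth, and it commutes with relabeling.

Near a given ensemble, some partial sum of the $\rho_j$ has a positive lower bound. Since $\rho_j\le2^{-j}$, the last argument is below $\frac14$ there for all large $j$. The sequence $m_j$ is therefore locally eventually constant, and its limit $m_\infty$ is smooth.

Now $m=m_\infty([e])^{-1}m_\infty$ satisfies (2). By (1), $P\circ m$ is a smooth mean on $\mathcal S$. This proves **iii**.

*Step 5: the variational principle.* By (2), $\Xi=g\tilde g^{-1}$ is centered exactly when $\tilde g(t)$ is the mean of the law of $g(t,\cdot)$. This proves (A).

Apply the same argument to families that also depend on a variation parameter. It gives a bijection between smooth variations of $g$ and pairs of smooth variations of $\tilde g$ and of the centered $\Xi$. Fixed endpoints correspond to fixed endpoints.

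For $\eta=\delta g\,g^{-1}$ we have $\delta u=\partial_t\eta+£_u\eta$ and $\delta a=-£_\eta a$. Since $u$ is tangent to $\partial M$, integration by parts gives
$$\delta A=-\int_{t_1}^{t_2}\overline{\langle\mathcal E,\eta\rangle}\,dt.\tag{7}$$
Taking $\eta=\phi(\omega)\eta_0(t)$, with arbitrary continuous $\phi$ and arbitrary admissible $\eta_0$, proves (C).

At fixed $\Xi$ we have $\eta=\Xi_*\tilde\eta$, where $\tilde\eta=\delta\tilde g\,\tilde g^{-1}$ is arbitrary and independent of $\omega$. Then (7) vanishes for all $\tilde\eta$ if and only if $\overline{\Xi^*\mathcal E}=0$. The identities
$$\Xi^*(\partial_t+£_u)=(\partial_t+£_{\tilde u})\Xi^*,\qquad\Xi^*(b\diamond a)=\Xi^*b\diamond\Xi^*a,\qquad\Xi^*a=\tilde a$$
turn this equation into (3). This proves (B). ∎

**Domains on which the theorem applies.** *Condition **i** holds for:*

- *every compact connected oriented surface except $S^2$;*
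- *the torus $\mathbb T^3$;*
- *every compact connected oriented irreducible 3-manifold whose boundary is nonempty and contains no sphere.*

*It fails for $S^2$, the three-dimensional ball and the spherical shell.*

The third class includes the channel $\mathbb T^2\times[0,1]$ and the solid torus.

*Tori.* Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\le3$. The translations include as a homotopy equivalence into the group of diffeomorphisms homotopic to the identity [15,16]. Let $E$ be the affine Fréchet space of smooth maps $F:\mathbb R^d\to\mathbb R^d$ with $F-e$ periodic. It follows that
$$\mathcal D=\{F\in E:\det\nabla F>0\},$$
and that this group is contractible.

Let $K\subset\mathcal D$ be a compact subgroup and put $F=\int_Kk\,dk\in E$. Then $Fk=F$ for $k\in K$. A regular value of $F$ has finitely many preimages, and their signs sum to $1$. The group $K$ permutes them and preserves their signs.

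If $k$ fixes one of these points, then $\nabla k=I$ there. Since $k$ is an isometry of a $K$-averaged metric, this forces $k=e$. So $K$ acts freely on the preimages, and its order divides $1$.

*Closed surfaces of genus at least two.* The identity component of the diffeomorphism group is contractible [15]. A compact subgroup preserves a conformal structure. It is trivial, because a conformal automorphism of such a surface that is homotopic to the identity is the identity.

*Domains with boundary.* In the listed cases, the group of diffeomorphisms fixing $\partial M$ pointwise has contractible components [15,16]. The restriction fibration then shows that
$$\pi_j\mathrm{Diff}(M)\to\pi_j\mathrm{Diff}(\partial M)$$
is injective for $j\ge1$. Each boundary component satisfies **i**, by the cases above. Hence $\mathcal D$ is contractible.

A compact subgroup $K$ of $\mathcal D$ has trivial image in the covering group for $\partial M$. Its elements are isometries of an averaged metric that fix $\partial M$, so they act trivially on $M$. Thus $K\subset\pi_1\mathrm{Diff}(M)$, and injectivity gives $K=\{e\}$.

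*Sphere, ball and shell.* Restrict a diffeomorphism to the sphere, or to the outer boundary sphere, and orthonormalize its derivative at one point. This gives a left inverse to the inclusion of $SO(3)$. Hence $\pi_3(G)\ne0$. ∎

This last obstruction involves only rigid rotations, which are Euler flows.

**Applying the theorem to incompressible fluids.** Take $G=\mathcal S$ and $\ell=\frac12\int|u|^2$. For a smooth ensemble of Euler flows, (3) becomes
$$(\partial_t+£_{\tilde u})\tilde v=-d\tilde\pi,\qquad\operatorname{div}\tilde u=0,\tag{8}$$
with
$$\tilde v=\overline{\Xi^*u^\flat},\qquad\tilde\pi=\overline{(p-\tfrac12|u|^2)\circ\Xi}.$$
Integrating (8) around a loop gives the following result.

**Global Kelvin Circulation Theorem.** *On a domain satisfying **i**, the circulation of $\tilde v$ around any loop carried by $\tilde u$ is constant for as long as the ensemble remains smooth.*

A useful mean must also stay near its ensemble. We now arrange this, first on $\mathbb T^d$ with $d=2$ or $3$.

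**The polar mean.** Let $\|\cdot\|$ be the $L^2$ norm on the unit cube. For $F\in E$ define
$$J(F)=\min\det\nabla F,\qquad\Delta(F)=\inf_{f\in\mathcal S}\|F-f\|.$$
Both functions are continuous, and both are invariant under $F\mapsto Fh$ for $h\in\mathcal S$. The GLM mean is $\bar g=\int g\,d\mu\in E$.

Suppose $J(F)>0$. The equation
$$\det(I+\nabla^2\varphi)=(\det\nabla F)^{-1}\circ F^{-1},\qquad I+\nabla^2\varphi>0,$$
has a smooth positive periodic right side of mean one. It therefore has a unique smooth periodic solution of mean zero [17]. Its linearization $v\mapsto\operatorname{div}(\operatorname{cof}(I+\nabla^2\varphi)\nabla v)$ is invertible on functions of mean zero. The implicit function theorem, applied in each Hölder space, shows that $\varphi$ depends smoothly on $F$.

The **polar factor** of $F$ is
$$S(F)=(e+\nabla\varphi)\circ F\in\mathcal S.$$
It satisfies $S(Fh)=S(F)h$ and $S(h)=h$ for $h\in\mathcal S$.

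It also attains $\Delta(F)$. Indeed, $\frac12|x-y|^2+\varphi(x)$ is convex in $x$. Its minimum is a periodic function of $y$, attained where $y=x+\nabla\varphi(x)$. Substitute $x=F(x_0)$ and $y=f(x_0)$, and integrate over $x_0$. This gives a lower bound for $\|F-f\|^2$ that is independent of $f\in\mathcal S$, with equality at $f=S(F)$.

The mean of [7] is $S(\bar g)$.

**Nearly Optimal Mean Theorem.** *Let $M=\mathbb T^2$ or $\mathbb T^3$, and let $\varepsilon>0$ and $0<\kappa<1$. There is a smooth mean $m$ on $\mathcal S$ such that*
$$m(\mu)=S(\bar g)\qquad\text{whenever }J(\bar g)\ge\kappa,\tag{9}$$
*and, for every ensemble,*
$$\|m(\mu)-\bar g\|^2\le(1+\varepsilon)\,\Delta(\bar g)^2.\tag{10}$$
*In particular, the displacement $\xi=\Xi-e$ always satisfies*
$$\overline{\|\xi\|^2}\le(1+\varepsilon)\inf_{f\in\mathcal S}\overline{\|g-f\|^2},\qquad\overline{\|\xi\|^2}\le(2+\varepsilon)\,\overline{\|g-\bar g\|^2}.\tag{11}$$

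The difficulty is to pass smoothly between different nearly optimal maps without passing through poor ones. The next lemma does this by letting interleaved layers of fluid follow different maps.

Approximation of a single map by cell permutations, and of cell permutations by diffeomorphisms, is classical [18,19]. Continuous selections of nearly optimal transport plans and measurable maps appear in [20]. We need smooth families of diffeomorphisms.

**Layering Lemma.** *Let $h_1,\dots,h_k\in\mathcal S$ and $L,\theta>0$. There is a smooth map $\Phi$ from the simplex $\{w_\alpha\ge0,\ \sum_{\alpha=1}^kw_\alpha\le1\}$ to $\mathcal S$ such that $\Phi(0)=e$ and*
$$\|F-\Phi(w)\|^2\le\sum_{\alpha=0}^kw_\alpha\|F-h_\alpha\|^2+\theta\qquad\text{whenever }\|F-e\|_{C^1}\le L.$$
*Here $h_0=e$ and $w_0=1-\sum_{\alpha\ge1}w_\alpha$.*

**Proof of the Layering Lemma.** Consider measurable volume-preserving bijections of $\mathbb R^d$, modulo null sets, that commute with $\mathbb Z^d$ and have bounded displacement. Call a family of them, parametrized by a simplex, *attainable* if it is a uniform limit in $\|\cdot\|$ of smooth families in $\mathcal S$.

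Products of attainable families are attainable. Indeed,
$$\|f'g'-fg\|\le\|f'-f\|+\operatorname{Lip}(f')\,\|g'-g\|,$$
and we may choose the smooth approximation $f'$ before $g'$.

*Turns and swaps.* In the unit square, the flow with stream function $y_1(1-y_1)y_2(1-y_2)$ has closed streamlines and commutes with the quarter turn about the center. Advancing each streamline by a quarter of its period therefore produces a quarter turn.

Multiply this advance by a smooth cutoff that depends only on the stream function and, if $d=3$, on $y_3$. The result is a compactly supported volume-preserving isotopy. Its endpoint equals the quarter turn outside a set of arbitrarily small volume.

Doubling the advance and rescaling gives the same approximation to a half turn of any box, in any coordinate plane. Two congruent boxes with a common face are swapped by a half turn of their union followed by a half turn of each.

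*Layered permutations.* Divide $\mathbb R^d$ into cubic cells of side $1/n$. Let $W$ be the group of our bijections that translate each cell onto a cell. These preserve the fractional parts $\{nx_i\}$.

For $\sigma\in W$ and an interval $I\subset[0,1]$, let $\sigma^I$ equal $\sigma$ where $\{nx_1\}\in I$, and the identity elsewhere. We claim that $s\mapsto\sigma^{[0,s]}$ is attainable. Since $\sigma\mapsto\sigma^I$ is a homomorphism, it suffices to check generators and their inverses.

The group $W$ is generated by swaps of neighboring cells and by shifts of one row of cells by one step, all repeated periodically. Indeed, swaps give every permutation of the cells in the unit cube. A row shift, combined with such a permutation, translates a single cell and its periodic copies by a unit vector.

Suppose the generator moves cells in direction $j$, and choose $i\ne j$. A simultaneous quarter turn of all cells is attainable and commutes with $W$. Conjugating by it if necessary, we may use $\{nx_i\}$ in place of $\{nx_1\}$ to define the layers. There are then two cases.

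- For a row shift, $\sigma^{[0,s]}$ is a shear in direction $j$ whose profile is independent of $x_j$. Mollify the profile in $x$ and $s$.
- For a swap, cut the two cells into $K$ equal layers perpendicular to direction $i$. As $s$ crosses the successive intervals of length $1/K$, swap the successive pairs of layers by the isotopies above. At each $s$ the error is confined to one pair of layers and a set of arbitrarily small volume. Particles stay within the two cells, so the error tends to zero uniformly as $K\to\infty$.

This proves the claim.

*Assembly.* For cells $Q,Q'$ on the torus, the matrix $n^d|h_\alpha(Q)\cap Q'|$ is doubly stochastic. By Birkhoff's theorem, it is positive along some permutation. Choosing lifts, we obtain $\sigma_\alpha\in W$ such that $\sigma_\alpha(Q)$ meets $h_\alpha(Q)$ for every cell $Q$. Hence $\sup|\sigma_\alpha-h_\alpha|=O(1/n)$. This is Lax's argument [18].

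Let $I_1,\dots,I_k$ be consecutive intervals of lengths $w_1,\dots,w_k$, starting at $0$. Put
$$\Phi_*(w)=\sigma_1^{I_1}\cdots\sigma_k^{I_k}.$$
This family is attainable, since $\sigma^{[s,s']}=\sigma^{[0,s']}(\sigma^{-1})^{[0,s]}$. It equals $\sigma_\alpha$ on a fraction $w_\alpha$ of each cell, and $e$ on the remaining fraction $w_0$.

The functions $|F-h_\alpha|^2$ are uniformly bounded and uniformly Lipschitz. Therefore
$$\|F-\Phi_*(w)\|^2=\sum_{\alpha=0}^kw_\alpha\|F-h_\alpha\|^2+O(1/n),$$
uniformly in $F$ and $w$.

Fix a large $n$, and then a smooth family $\Phi'$ sufficiently close to $\Phi_*$. Set $\Phi=\Phi'(0)^{-1}\Phi'$. This changes the family by $\|\Phi'(0)-e\|$, which is small because $\Phi_*(0)=e$. ∎

**Proof of the Nearly Optimal Mean Theorem.** It suffices to construct a smooth map $R:E\to\mathcal S$ with
$$R=S\ \text{ on }\{J\ge\kappa\},\qquad\|F-R(F)\|^2\le(1+\varepsilon)\Delta(F)^2.\tag{12}$$
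Indeed, let $m_0$ be a smooth mean from the global theorem, and put
$$m(\mu)=R\big(\bar g\,m_0(\mu)^{-1}\big)\,m_0(\mu).\tag{13}$$
The argument of $R$ is invariant under relabeling. So $m$ is a smooth mean, and it satisfies (9) and (10). The bounds (11) follow from
$$\overline{\|g-f\|^2}=\overline{\|g-\bar g\|^2}+\|\bar g-f\|^2,\qquad\Delta(\bar g)^2\le\overline{\|g-\bar g\|^2}.$$

*Step 1: a first extension.* Choose a smooth $\chi:E\to[0,1]$ equal to $1$ on $\{J\ge\kappa/2\}$ and to $0$ on $\{J\le\kappa/4\}$. Define
$$R_0(F)=P\big(\lambda(e,S(F),\chi(F))\big),\qquad F'=F\,R_0(F)^{-1}.$$
These maps are smooth on $E$. Outside the closed set $Z=\{J\le\kappa/2\}$ we have $R_0=S$, and so $\|F'-e\|=\Delta(F)$.

*Step 2: local choices.* First, $\Delta>0$ on $\{J<\kappa\}$. For if $\Delta(F)=0$, then $F$ preserves volume measure on the torus. It cannot decrease the volume of any compact set, so $|\det\nabla F|\ge1$. Since $\det\nabla F$ is continuous with integral $1$, it equals $1$ everywhere.

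Each point of $Z$ therefore has an open neighborhood $U\subset\{J<\kappa\}$ and a map $f\in\mathcal S$ such that, for $F\in U$,
$$\|F'-f\|^2\le B(F)\equiv(1+\varepsilon/2)\Delta(F)^2.$$
Shrink $U$ so that $\inf_U\Delta>0$ and $\sup_U\|F'-e\|_{C^1}<\infty$.

The space $E$ is separable and has smooth partitions of unity. We may thus choose a sequence $(U_j,f_j)$ of such pairs and smooth functions $t_j:E\to[0,1]$ with the following properties. The support of $t_j$ lies in $U_j$, these supports are locally finite, and at each point of $Z$ some $t_j$ equals $1$. Put
$$\theta_j=2^{-j-1}\varepsilon\inf_{U_j}\Delta^2.$$

*Step 3: joining the choices.* We construct smooth maps $c_j:[0,1]^j\to\mathcal S$ with $c_0=e$ and $c_j(\tau,0)=c_{j-1}(\tau)$. For $F\in U_j$ they will satisfy
$$\|F'-c_j(\tau,t)\|^2\le(1-t)\|F'-c_{j-1}(\tau)\|^2+tB(F)+\theta_j.\tag{14}$$

Suppose $c_{j-1}$ is given. Its parameter cube is compact, so the maps $F'c_{j-1}(\tau)^{-1}-e$, with $F\in U_j$, have a common $C^1$ bound $L$.

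Choose a finite smooth partition of unity $\psi_\alpha$ on this cube and points $\tau_\alpha\in\operatorname{supp}\psi_\alpha$. Put $h_\alpha=f_j\,c_{j-1}(\tau_\alpha)^{-1}$. If the supports are small enough, then
$$\|F'-h_\alpha c_{j-1}(\tau)\|^2\le B(F)+\theta_j/2\qquad(F\in U_j,\ \tau\in\operatorname{supp}\psi_\alpha).$$
Apply the Layering Lemma to these $h_\alpha$ with tolerance $\theta_j/2$, and set
$$c_j(\tau,t)=\Phi\big(t\psi(\tau)\big)\,c_{j-1}(\tau).$$
Right invariance of the norm gives (14).

*Step 4: the estimate.* Define
$$R(F)=c_j\big(t_1(F),\dots,t_j(F)\big)\,R_0(F)\qquad\text{for large }j.$$
By local finiteness, this is well defined and smooth. On $\{J\ge\kappa\}$ all the $t_j$ vanish, so $R=S$ there.

Fix $F$, write $t_j=t_j(F)$, and put $b_j=\|F'-c_j(t_1,\dots,t_j)\|^2-B(F)$. If $t_j=0$, then $b_j=b_{j-1}$. Otherwise $F\in U_j$, and (14) gives
$$b_j\le(1-t_j)b_{j-1}+\theta_j.$$
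If $F\notin Z$, start this recursion from $b_0\le0$. If $F\in Z$, start it at an index with $t_j=1$. In both cases the final value is at most
$$\sum_{j:\,F\in U_j}\theta_j\le\frac\varepsilon2\,\Delta(F)^2.$$
This proves (12). ∎

**Breakdown of the earlier means, and sharpness.** *There is an ensemble of two smooth steady Euler flows such that, for every $t>\pi/2$, the GLM mean is not injective and no diffeomorphism in $\mathcal S$ attains $\Delta(\bar g)$. In particular, (10) cannot hold with $\varepsilon=0$.*

Let $r=(x_1^2+x_2^2)^{1/2}$ and fix $0<r_0<\frac12$. Take a smooth radial function $\Omega$ that decreases strictly from $\Omega(0)=1$ to $\Omega(r_0)=0$ and vanishes for $r\ge r_0$. Give equal weights to the two periodically repeated vortices
$$u=\pm\,\Omega(r)\,(-x_2,x_1).$$
For $d=3$, the third coordinate is passive. Both are steady Euler flows, with $dp/dr=r\Omega^2$. Inside the vortex,
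$$\bar g(x_1,x_2)=\cos\big(t\Omega(r)\big)\,(x_1,x_2).$$
For $t>\pi/2$, the set $\bar g^{-1}(0)$ consists of the origin and finitely many circles, at least one. It is disconnected.

Suppose $f\in\mathcal S$ attains $\Delta(\bar g)$, and put $F=\bar gf^{-1}$. Every $\sigma\in W$ is attainable, so $\|F-e\|\le\|F-\sigma\|$. Let $\sigma$ exchange small cells around points $x$ and $y$ with $x-y\notin\mathbb Z^d$. Shrinking the cells gives
$$\big(F(x)-F(y)\big)\cdot(x-y)\ge0.$$
By continuity this holds for all $x$ and $y$.

It follows that $F(x)=0$ if and only if $F(y)\cdot(y-x)\ge0$ for all $y$. For the reverse implication, let $y$ approach $x$ from every direction. Thus $F^{-1}(0)$ is convex. But it equals $f(\bar g^{-1}(0))$, which is disconnected. This is a contradiction. ∎

No particle in this example is displaced by more than $2r_0$, and $r_0$ is arbitrarily small. The hypothesis of [2] and the polar mean of [7] nevertheless fail at all times after $\pi/2$. The mean (13) stays smooth and satisfies (8) and (11) for all time.

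**Other domains and compressible flow.** *Let $M\subset\mathbb R^n$ satisfy **i**, and let $\|\cdot\|$ be the norm of $L^2(M,\mathbb R^n)$. For every $\varepsilon>0$ there is a smooth mean on $\mathcal S$ with*
$$\overline{\|g-m(\mu)\|^2}\le\inf_{f\in\mathcal S}\overline{\|g-f\|^2}+\varepsilon.$$

The Layering Lemma holds on $M$, with the following changes. Using Moser's construction, choose a volume-preserving embedding of a cube that misses an arbitrarily small volume. The first-return map of $h_\alpha$ to this cube agrees with $h_\alpha$ off a small set. It is approximated in measure by permutations of arbitrarily fine dyadic cells [21].

These permutations require only swaps and turns supported in the cube. Since $M$ is bounded, small errors in measure give small errors in norm. The assembly of $\Phi$ is then the same.

Now repeat Steps 2–4 of the last proof with
$$E=C^\infty(M,\mathbb R^n),\qquad R_0=e,\qquad Z=\{\|F-e\|^2\ge\varepsilon/2\},$$
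$$B=\Delta^2+\varepsilon/2,\qquad\theta_j=2^{-j-1}\varepsilon.$$
No lower bound on $\Delta$ is needed. Choose the $U_j$ to avoid $e$, so that $R(e)=e$. Formula (13) gives the required mean. ∎

For compressible flow on $\mathbb T^2$ or $\mathbb T^3$, the GLM mean itself can be continued. Let $m_0$ be a smooth mean on $\mathcal D$. The function
$$q=\frac{\det\nabla\bar g}{\overline{\det\nabla g}}\circ m_0^{-1}$$
is invariant under relabeling. Choose a smooth cutoff $\chi$ on $C^\infty(\mathbb T^d)$ equal to $1$ where $\min q\ge\kappa$ and to $0$ where $\min q\le\kappa/2$. Then $\lambda(m_0,\bar g,\chi(q))$ is a smooth global mean that equals $\bar g$ whenever $q\ge\kappa$. On those ensembles, (3) is exactly the equation of [2].

**Closure and remaining questions.** Equations (3) and (8) are exact. As in [2], they need a model of the fluctuations before they close.

Past the threshold $\kappa$, our mean depends on auxiliary choices. It depends only on the current ensemble, so it returns to the polar mean whenever the GLM Jacobian is again at least $\kappa$. The control in (11) is in mean square. Beyond the threshold we have not proved pointwise bounds on $\xi$, uniform bounds on $\tilde u$, or covariance under spatial isometries. Which of these properties can be added is left open.

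**References**

1. D. G. Andrews and M. E. McIntyre, J. Fluid Mech. **89**, 609 (1978).
2. D. D. Holm, *Variational principles of Lagrangian averaged fluid dynamics*, arXiv:nlin/0103048 (2001).
3. D. D. Holm, J. E. Marsden and T. S. Ratiu, Adv. Math. **137**, 1 (1998).
4. A. M. Soward and P. H. Roberts, J. Fluid Mech. **661**, 45 (2010).
5. A. D. Gilbert and J. Vanneste, J. Fluid Mech. **839**, 95 (2018); arXiv:1612.07111.
6. A. D. Gilbert and J. Vanneste, Annu. Rev. Fluid Mech. **57**, 117 (2025).
7. A. Minz, L. E. Baker and J. Vanneste, *Volume-preserving Lagrangian averaging using polar factorization*, arXiv:2608.16862 (2026).
8. Y. Brenier, Comm. Pure Appl. Math. **44**, 375 (1991).
9. G. Aumann, Math. Ann. **119**, 210 (1944); B. Eckmann, Comment. Math. Helv. **28**, 329 (1954).
10. G. Chichilnisky and G. Heal, J. Econom. Theory **31**, 68 (1983).
11. P. W. Michor, *Manifolds of Differentiable Mappings* (Shiva, 1980); A. Kriegl and P. W. Michor, *The Convenient Setting of Global Analysis* (AMS, 1997), §§16, 43.
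12. R. S. Palais, Topology **5**, 1 (1966).
13. J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965); D. G. Ebin and J. Marsden, Ann. of Math. **92**, 102 (1970); A. Banyaga, Enseign. Math. **20**, 127 (1974).
14. A. Dold, Ann. of Math. **78**, 223 (1963).
15. S. Smale, Proc. Amer. Math. Soc. **10**, 621 (1959); C. J. Earle and J. Eells, J. Differential Geom. **3**, 19 (1969); C. J. Earle and A. Schatz, J. Differential Geom. **4**, 169 (1970).
16. F. Waldhausen, Ann. of Math. **87**, 56 (1968); A. Hatcher, Topology **15**, 343 (1976), and Ann. of Math. **117**, 553 (1983); N. V. Ivanov, Zap. Nauchn. Sem. LOMI **66**, 172 (1976).
17. Y. Y. Li, Comm. Pure Appl. Math. **43**, 233 (1990); see also L. Caffarelli and Y. Y. Li, Ann. Inst. H. Poincaré Anal. Non Linéaire **21**, 97 (2004).
18. P. D. Lax, Comm. Pure Appl. Math. **24**, 133 (1971).
19. A. I. Shnirelman, Mat. Sb. **128**, 82 (1985); Y. Brenier and W. Gangbo, Calc. Var. Partial Differential Equations **16**, 147 (2003).
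20. V. Bogachev and S. Popova, arXiv:2111.13014; S. Popova, arXiv:2302.12754.
21. P. R. Halmos, *Lectures on Ergodic Theory* (Mathematical Society of Japan, 1956).
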